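\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Fqt}{\mathbf{F}_q^\times}
\newcommand{\eps}{\varepsilon}
\newcommand{\msP}{\mathscr{P}}
\newcommand{\mcB}{\mathscr{B}}
\newcommand{\mcM}{\mathscr{M}}
\newcommand{\mcO}{\mathscr{O}}
\newcommand{\demi}{\tfrac12}
\newcommand{\bfx}{\mathbf{x}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjP}{Conjecture $\msP(a,b,c)$}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Cubic toroidal moments: induced triples, short boxes and non-vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

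\begin{abstract}
We study the average of $L(\demi,\chi^a)L(\demi,\chi^b)L(\demi,\chi^c)$ over the Dirichlet characters modulo a prime $q$. Fouvry, Kowalski, Michel and Sawin obtained a lower bound for most triples and an asymptotic formula when $a=b$. We prove an asymptotic formula with a power saving for all triples $(a,c,-c)$ with $a\neq\pm c$. We prove their conjecture on monomial congruences for these triples, and for all triples when one side of the box is at most $q^{1/3-\delta}$. We also prove a mollified form of their lower bound. It follows unconditionally that the three central values are simultaneously non-zero for a positive proportion of the characters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $q$ be a prime and let $a,b,c$ be fixed non-zero integers. We are concerned with the cubic toroidal moment
\[
M_{a,b,c}(q)=\frac1{q-1}\sum_{\chi\bmod q}L(\demi,\chi^a)L(\demi,\chi^b)L(\demi,\chi^c)
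\]
of Fouvry, Kowalski, Michel and Sawin. Their main theorem \cite[Th.~1.2]{FKMS} is the lower bound
\begin{equation}\label{lower}
M_{a,b,c}(q)\geq D_{a,b,c}+O(q^{-\eta}),
\end{equation}
with the expected constant $D_{a,b,c}\geq1$, together with equality when $a=b$. It applies when the triple, divided by its gcd, is \emph{galant} or \emph{oxozonic} in the sense of \cite[Def.~1.1]{FKMS}. For example, a coprime triple of positive integers is galant if its sum is not $4$. The \emph{induced} triples $(a,c,-c)$ form the only infinite family of coprime triples which is left out.

The obstacle to an asymptotic formula is a counting problem. For $L,M,N\geq1$, let $N_{a,b,c}(L,M,N)$ be the number of triples of positive integers $l\leq L$, $m\leq M$, $n\leq N$, prime to $q$, such that
\[
l^am^bn^c\equiv1\pmod q,\qquad l^am^bn^c\neq1 .
\]

\begin{conjP}[\cite{FKMS}]
There is $\eta=\eta(a,b,c)>0$ such that
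\begin{equation}\label{conj}
N_{a,b,c}(L,M,N)\ll q^\eps\Bigl(\frac{LMN}{q}+\frac{(LMN)^{1/2}}{q^{\eta}}\Bigr).
\end{equation}
\end{conjP}

We do not assume the exponents coprime, so Conjecture $\msP(a,b,c,d)$ of \cite{FKMS} is our $\msP(ad,bd,cd)$. It is stated there with a saving $(LMN)^{-\eta_0}$ in place of $q^{-\eta}$. The two forms are equivalent. Indeed, the first term of \eqref{conj} dominates when $LMN\geq q^2$, and every triple which is counted satisfies
\begin{equation}\label{notsmall}
lmn>q^{1/A},\qquad A=\max(|a|,|b|,|c|).
\end{equation}
The conjecture is known when two exponents are equal \cite[Th.~6.4]{FKMS}.

Our first result evaluates the induced moments. To our knowledge it is the first asymptotic formula, valid for every prime, for a cubic toroidal moment with three distinct exponents.

\begin{theorem}\label{thmA}
Let $a\neq c$ be positive integers. Put $a_1=a/(a,c)$, $c_1=c/(a,c)$ and $\sigma=(a_1+c_1)/2$. For any $\eta<1/(156\max(a,c))$ we have
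\[
M_{a,c,-c}(q)=\zeta(\sigma)\Bigl(\log\frac q{8\pi}+\gamma-\frac\pi2\,\delta_{2\mid c}\Bigr)+a_1\zeta'(\sigma)+O_{a,c,\eta}(q^{-\eta}),
\]
where $\gamma$ is Euler's constant.
\end{theorem}

This rests on the first part of the following theorem.

\begin{theorem}\label{thmB}
Let $a,b,c$ be non-zero integers.
\begin{enumerate}
\item If $a\neq\pm c$, then Conjecture $\msP(a,c,-c)$ holds, with $\eta=1/(78\max(|a|,|c|))$.
\item For every $\delta>0$ there is $\eta=\eta(a,b,c,\delta)>0$ such that \eqref{conj} holds whenever
\[
\min(L,M,N)\leq q^{1/3-\delta}.
\]
In particular it holds whenever $LMN\leq q^{1-3\delta}$.
\end{enumerate}
\end{theorem}

We next show that \eqref{lower} survives mollification. Fix a smooth real function $\phi$, supported in $[-1,1]$, with $\phi(0)=1$. For $y=q^\vartheta$, put
\begin{equation}\label{moll}
\varrho_k=\mu(k)\phi\Bigl(\frac{\log k}{\log y}\Bigr),\qquad
\lambda_k=\sum_{[k_1,k_2]=k}\varrho_{k_1}\varrho_{k_2},\qquad
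\mcM(\chi)=\sum_k\frac{\lambda_k\chi(k)}{\sqrt k}.
\end{equation}

\begin{theorem}\label{thmC}
There are absolute constants $\vartheta,\eta>0$ such that, for every galant triple $(a,b,c)$ and every $d\geq1$,
\[
1+O(q^{-\eta})\leq\frac2{q-1}\sum_{\chi(-1)=1}\ \prod_{h=a,b,c}L(\demi,\chi^{hd})\mcM(\chi^{hd})\ll1 .
\]
The implied constants depend on $a,b,c,d$ and $\phi$.
\end{theorem}

\begin{corollary}\label{corD}
For any non-zero integers $a,b,c$ and all sufficiently large primes $q$,
\[
|\{\chi\bmod q:\ L(\demi,\chi^a)L(\demi,\chi^b)L(\demi,\chi^c)\neq0\}|\gg_{a,b,c}q .
\]
\end{corollary}

The bound in \cite[Cor.~1.4]{FKMS} is $q/(\log q)^{12}$. A positive proportion is indicated in \cite[Rem.~1.2]{FKMS} subject to a variant of the conjecture, known for $a=b$.

\begin{remark}
We do not prove the conjecture in full, and the asymptotic formula remains open when $|a|,|b|,|c|$ are distinct. For a galant or oxozonic triple, Theorem~\ref{thmB} shows that the conditional result \cite[Th.~1.3]{FKMS} needs the conjecture only for boxes whose sides all exceed $q^{1/3-\delta}$. Some of these boxes are covered by \eqref{slice} and Proposition~\ref{long} below. For $(a,b,c)=(1,2,3)$ and $L=M=N=q^{1/2}$, however, we cannot improve on the bound $q^{3/4+\eps}$ given by H\"older's inequality.
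\end{remark}

\subsection{Related works}
The second toroidal moment was evaluated by Fouvry, Kowalski and Michel \cite{FKM}. Both that paper and the case $a=b$ of \cite{FKMS} use a two-variable bound of Pierce \cite{Pierce}. Berta and zur Verth \cite{BV} obtained a positive proportion of non-vanishing for two values, with restrictions on the Gauss sum.

The induced triple $(1,1,-1)$, which Theorem~\ref{thmA} excludes, goes back to Das and Khan \cite{DK} and Zacharias \cite{Z2}. Forthcoming work on induced and solvable triples is announced in \cite{FKMS} and \cite{Bil}; we have not seen it. The announcement in \cite{Bil} concerns the extension of the lower bound, with equality for $a=b$. That paper also states the lower bound for the sulfatic triple $(1,2,-5)$.

Our counting arguments start from the polynomial method by which Lewko \cite{Lewko} proved the Szemer\'edi--Trotter theorem over prime fields. That theorem was found independently by Miao and Xie \cite{MX}, and a version for curves is due to Le Quang-Ham \cite{Le}. We claim no novelty for Proposition~\ref{curve}, which is the analogue of Jarn\'\i k's bound furnished by this method.

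Deducing triple non-vanishing from mollified third and fourth moments is the strategy of Zacharias \cite{Z1,Z2}. The use of positivity in the cubic moment is an idea of \cite{FKMS}.

\subsection{Overview of the proofs}
For an induced triple, the critical boxes have $L\asymp MN$, once common factors of $m$ and $n$ are removed. If \eqref{conj} failed for such a box, a large part of $[1,L]$ would be a product of two sets, each the image of an interval under a fractional power map. This is impossible because these images have small additive energy (Corollary~\ref{energy} and Proposition~\ref{long}).

For a general triple, Cauchy's inequality leads to the congruence $r^as^b\equiv1$ in fractions $r,s$ of comparable height. When this height is below $q^{1/3}$, a second application of Cauchy's inequality reduces the problem to the induced triple $(a,b,-b)$.

A usual mollifier destroys the positivity behind \eqref{lower}. The weights \eqref{moll} are those of Selberg's sieve, so that $1*\lambda\geq0$. If the length of the approximate functional equation is allowed to depend on the mollifier variables, only $1*\lambda$ appears in the first sum, and positivity is restored.

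\subsection{Structure of the paper}
Section~\ref{s2} bounds the number of points of a curve in a box, and Section~\ref{s3} applies this to congruences in three variables. Theorem~\ref{thmB} is proved in Section~\ref{s4} and Theorem~\ref{thmA} in Section~\ref{s5}. Section~\ref{s6} treats the mollified moments, and Section~\ref{s7} completes the proofs of Theorem~\ref{thmC} and Corollary~\ref{corD}.

\subsection*{Notation}
We write $e_q(x)=e^{2\pi ix/q}$, $Q=LMN$, and $n\sim N$ for $N\leq n<2N$. Implied constants may depend on the exponents and on $\eps>0$, whose value may change from line to line. We assume $q$ large in terms of the exponents. The \emph{height} of a positive rational number is the larger of its numerator and denominator in lowest terms.

\section{Points of curves in boxes}\label{s2}

\begin{proposition}\label{curve}
Let $C$ be a plane curve over $k=\overline{\mathbf F}_q$ of degree at most $\Delta$ which contains no line. For $1\leq M,N<q$, the number $R$ of integer points of $[1,M]\times[1,N]$ whose reduction lies on $C$ satisfies
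\[
R\ll_\Delta (MN)^{1/3}+MN/q .
\]
\end{proposition}

\begin{proof}
We may assume that $M\leq N$ are integers and that $C$ is defined by an irreducible polynomial $\Phi$ of degree $\Delta$, with $2\leq\Delta<q$. Let $B\subset k^2$ be the reduction of the box, and put $S=MN$ and $\Gamma=B\cap C$. Suppose that $R\geq c_0(S^{1/3}+S/q)$ with $c_0$ large in terms of $\Delta$. Since $R\leq\Delta M$, we have $M\geq S^{1/3}$, and so $N\leq S^{2/3}$. Put
\[
J=\lfloor R/(2\Delta^2)\rfloor,\qquad D=\lceil16\Delta S/J\rceil .
\]
Then $J\asymp R$, $D\asymp S/R$, $J<D\leq S/2$ and $\Delta D<q$.

Let $\mcO=k[x,y]/(\Phi)$, let $K$ be its field of fractions, and put $\bfx=(x,y)\in\mcO^2$. Let $\mcO_j$ be the image in $\mcO$ of the polynomials of degree at most $j$. We have $j+1\leq\dim\mcO_j\leq\Delta(j+1)$, and a non-zero element of $\mcO_j$ has at most $\Delta j$ zeros on $C$.

The derivation $\theta=\Phi_y\partial_x-\Phi_x\partial_y$ of $K$ is non-zero and maps $\mcO_j$ into $\mcO_{j+\Delta}$. Extend it to a derivation $\partial$ of $K[w]=K[w_1,w_2]$ by $\partial w_1=\theta x$ and $\partial w_2=\theta y$. Then $\partial$ does not raise the degree in $w$, and
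\begin{equation}\label{chain}
(\partial G)(\bfx+v)=\theta\bigl(G(\bfx+v)\bigr)\qquad(G\in K[w],\ v\in k^2).
\end{equation}

\emph{Step 1: an auxiliary polynomial.} The polynomials $F\in K[w]$ of degree at most $D$ with coefficients in $\mcO_J$ form a $k$-space of dimension greater than $JD^2/2\geq8\Delta SD$. The equations
\[
F(\bfx+v)=0\qquad(v\in B-B)
\]
impose at most $4S\Delta(D+J+1)\leq8\Delta SD$ linear conditions. Let $F$ be a non-zero solution.

Let $p\in B$ and $0\leq j\leq J$. For $z\in\Gamma$, the identity \eqref{chain} gives $(\partial^jF)(\bfx+p-z)=0$. Evaluating at $z$, we see that the element $(\partial^jF)(p)$ of $\mcO_{J+j\Delta}$ vanishes at $z$. Since $\Delta(J+J\Delta)<R$, this element is zero.

Let $o_p(G)$ be the least $j<q$ with $(\partial^jG)(p)\neq0$, or $q$ if there is none. Leibniz's rule gives $o_p(GH)=\min(q,o_p(G)+o_p(H))$. Factor $F=P_1\cdots P_s$ into irreducibles in $K[w]$. We have shown that
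\begin{equation}\label{orders}
\sum_io_p(P_i)\geq J\qquad(p\in B).
\end{equation}

\emph{Step 2: factors $P$ which do not divide $\partial P$.} Suppose that $o=o_p(P)\geq2$. The ideal $I_p=\{G:o_p(G)\geq o-1\}$ contains $P$, $\partial P$ and a power of the maximal ideal of $p$. One of $w_1-p_1$ and $w_2-p_2$ has order $1$ at $p$, and its powers show that $\dim_KK[w]/I_p\geq o-1$. The ideals $I_p$ are pairwise comaximal, so B\'ezout's theorem gives
\[
\sum_{p\in B}\max(o_p(P)-1,0)\leq\dim_KK[w]/(P,\partial P)\leq(\deg P)^2 .
\]
Moreover $P$ has at most $N\deg P$ zeros in $B$. Hence
\begin{equation}\label{bez}
\sum_{p\in B}o_p(P)\leq(\deg P)^2+N\deg P .
\end{equation}

\emph{Step 3: factors $P$ which divide $\partial P$.} We claim that such a factor has at most one zero in $B$. Write $P(w)=P_0(w-\bfx)$, and scale $P$ so that some coefficient of $P_0$ is $1$. The derivation $\partial$ acts by applying $\theta$ to the coefficients of $P_0$. Since $\partial P\in K\cdot P$, it follows that $P_0$ has coefficients in the field $K_0=\ker\theta$.

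Suppose that $P(p)=0$. The irreducible polynomials $P_0(u)$ and $\Phi(p-u)$ of $K_0[u_1,u_2]$ both vanish at $u=p-\bfx$. If they were not proportional, B\'ezout's theorem would show that $x$ and $y$ have degree at most $\Delta D<q$ over $K_0$. They would then be separable over $K_0$, which forces $\theta=0$. Thus $P_0(u)$ is proportional to $\Phi(p-u)$. If this held for two points $p$, the curve would be invariant under a non-zero translation. It would contain $q>\Delta$ collinear points, hence a line. This proves the claim.

\emph{Conclusion.} The factors of Step~3 vanish at no more than $D\leq S/2$ points of $B$. Summing \eqref{orders} over the other points and using \eqref{bez}, we get $SJ/2\leq D^2+ND$. Thus
\[
SR\ll S^2/R^2+S^{5/3}/R,
\]
that is, $R\ll S^{1/3}$, with a constant independent of $c_0$. This is a contradiction for large $c_0$.
\end{proof}

If $a+b\neq0$, the curve $x^ay^b=\xi$ contains no line, as one sees by comparing degrees in a linear parametrization. This gives the following.

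\begin{corollary}\label{two}
Let $a,b$ be non-zero with $a+b\neq0$, let $\xi\in\Fqt$ and let $L,M<q$. The congruence $l^am^b\equiv\xi$ has $O((LM)^{1/3}+LM/q)$ solutions with $l\leq L$ and $m\leq M$.
\end{corollary}

For $\xi\in\Fqt$ and $N<q$, let $\mcB_{a,c}(\xi;N)$ be the multiset of second coordinates of the pairs $(n,y)$ with $1\leq n\leq N$, $y\in\Fqt$ and $y^an^c=\xi$. It has $O(N)$ elements and bounded multiplicities. The \emph{energy} $E(\mcB)$ of a multiset $\mcB$ is the number of solutions of $y_1-y_2=y_3-y_4$ in $\mcB$.

\begin{corollary}\label{energy}
If $a,c$ are non-zero and $a+c\neq0$, then $E(\mcB_{a,c}(\xi;N))\ll N^{8/3}+N^4/q$.
\end{corollary}

\begin{proof}
It suffices to show that each $h\neq0$ has $O(N^{2/3}+N^2/q)$ representations as $y_1-y_2$. The equations
\[
y_1^ax_1^c=y_2^ax_2^c=\xi,\qquad y_1-y_2=h
\]
define a curve of bounded degree, which is a finite \'etale cover of the $y_1$-line minus $\{0,h\}$. Its projection to the $(x_1,x_2)$-plane has bounded fibres. By Proposition~\ref{curve}, we need only check that no component is mapped into a line.

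On such a component $x_1$ and $x_2$ are non-constant, so $x_2=\alpha x_1+\beta$ with $\alpha\neq0$. Differentiation with respect to $y_1$ gives $x_i'=-(a/c)x_i/y_i$, hence $x_2/y_2=\alpha x_1/y_1$. This simplifies to $\beta y_1=-\alpha hx_1$. Thus $y_1/x_1$ is constant, and $y_1^ax_1^c=\xi$ forces $a+c=0$.
\end{proof}

\section{Monomial congruences in three variables}\label{s3}

We begin with two standard facts.

\begin{lemma}\label{std}
Let $M,N\geq1$.
\begin{enumerate}
\item For $\xi\in\Fqt$, there are at most $1+2MN/q$ pairs of coprime positive integers $m\leq M$, $n\leq N$ with $m\equiv\xi n$.
\item For non-zero $a,b$, the congruence $m_1^an_1^b\equiv m_2^an_2^b$ has $O(q^\eps MN+(MN)^2/q)$ solutions with $m_i\leq M$ and $n_i\leq N$ prime to $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Order the points by slope. Consecutive points span with the origin non-overlapping triangles of area at least $q/2$, all contained in $[0,M]\times[0,N]$.

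(2) Detect the congruence with multiplicative characters. The $O(1)$ characters with $\chi^a=1$ or $\chi^b=1$ contribute $O((MN)^2/q)$. For the others, apply Cauchy's inequality and the bound $\sum_{\chi\neq1}|\sum_{n\leq N}\chi(n)|^4\ll q^{1+\eps}N^2$ of \cite{ACZ}.
\end{proof}

For $\xi\in\Fqt$, let $T=T_{a,b,c}(\xi;L,M,N)$ be the number of all solutions of $l^am^bn^c\equiv\xi$ with $l\leq L$, $m\leq M$, $n\leq N$. The bounds below are uniform in $\xi$. Any two of the variables determine the third modulo $q$ up to $O(1)$ choices. Hence $T\ll Q/q$ if some side is at least $q$, and we may always assume that $L,M,N<q$. Fixing $n$ and using Corollary~\ref{two}, we find that
\begin{equation}\label{slice}
T\ll Q/q+N(LM)^{1/3}\qquad\text{if }a+b\neq0 .
\end{equation}

\begin{proposition}\label{long}
If $a+b\neq0$ and $a+c\neq0$, then
\[
T\ll q^\eps\bigl(Q/q+L^{7/27}(MN)^{19/27}\bigr).
\]
\end{proposition}

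\begin{proof}
By symmetry we may assume that $N\leq M$. If $L\leq M$, the result follows from \eqref{slice}. Suppose therefore that $N\leq M\leq L<q$.

Let $\omega$ run over representatives of $\Fqt$ modulo $a$-th powers. Every solution can be written $l\equiv xy$, with $y^an^c=\omega$ and $x^am^b=\xi/\omega$ for some $\omega$. So it is enough to count the pairs $x\in\mcB'=\mcB_{a,b}(\xi/\omega;M)$ and $y\in\mcB=\mcB_{a,c}(\omega;N)$ with $xy\in[1,L]$ modulo $q$.

Let $H=\lceil q/(10L)\rceil\asymp q/L$. The Fej\'er kernel $\sum_{|t|<H}(1-|t|/H)e_q(tz)$ is non-negative, and it is $\gg H$ for $1\leq z\leq L$. The number of pairs is therefore
\[
\ll\frac Qq+\frac1H\sum_{u\in\Fq}r(u)\Bigl|\sum_{y\in\mcB}e_q(uy)\Bigr|,
\]
where $r(u)$ counts the pairs $(t,x)$ with $1\leq t<H$, $x\in\mcB'$ and $tx=u$.

We have $\sum r(u)\ll HM\ll q$. The equation $t_1x_1=t_2x_2$ implies $t_1^am_1^{-b}\equiv t_2^am_2^{-b}$, so $\sum r(u)^2\ll q^\eps HM$ by Lemma~\ref{std}(2). By H\"older's inequality, the sum over $u$ is at most
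\[
\Bigl(\sum r(u)\Bigr)^{1/2}\Bigl(\sum r(u)^2\Bigr)^{1/4}(qE(\mcB))^{1/4}\ll q^\eps(HM)^{3/4}(qE(\mcB))^{1/4}.
\]
Corollary~\ref{energy} now gives
\[
T\ll Q/q+q^\eps L^{1/4}M^{3/4}\bigl(N^{2/3}+Nq^{-1/4}\bigr).
\]
The last term matters only if $N>q^{3/4}$, and in that case $L^{1/4}M^{3/4}Nq^{-1/4}\leq Q/q$. Hence
\[
T\ll q^\eps\bigl(Q/q+L^{1/4}M^{3/4}N^{2/3}\bigr).
\]
We combine this with \eqref{slice}, using
\[
\bigl(N(LM)^{1/3}\bigr)^{1/9}\bigl(L^{1/4}M^{3/4}N^{2/3}\bigr)^{8/9}=L^{7/27}(MN)^{19/27}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{s4}

\subsection{Induced triples}
Let $T^*_{a,c}(\xi;L,M,N)$ be the number of solutions counted by $T_{a,c,-c}(\xi;L,M,N)$ for which $(m,n)=1$.

\begin{proposition}\label{prim}
If $a\neq\pm c$, then $T^*_{a,c}(\xi;L,M,N)\ll q^\eps(Q/q+Q^{19/39})$, uniformly in $\xi\in\Fqt$.
\end{proposition}

\begin{proof}
Each $l$ determines $m/n$ modulo $q$ up to $O(1)$ choices, so Lemma~\ref{std}(1) gives $T^*_{a,c}\ll L+Q/q$. Proposition~\ref{long} also applies. The result follows since
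\[
L^{12/39}\bigl(L^{7/27}(MN)^{19/27}\bigr)^{27/39}=Q^{19/39}.\qedhere
\]
\end{proof}

To deduce Theorem~\ref{thmB}(1), sort the solutions according to $g=(m,n)$. The triple $(l,m/g,n/g)$ is again a solution, so $Q/g^2>q^{1/A}$ by \eqref{notsmall}. As $19/39=1/2-1/78$, we obtain
\[
N_{a,c,-c}(L,M,N)\ll q^\eps\sum_{g<q}\Bigl(\frac Q{g^2q}+\frac{Q^{1/2}}gq^{-1/(78A)}\Bigr)\ll q^\eps\Bigl(\frac Qq+Q^{1/2}q^{-1/(78A)}\Bigr).
\]

\subsection{Powers of fractions}
Let $\Psi(H_1,H_2)$ be the number of pairs of positive rationals $(r,s)$, of heights at most $H_1$ and $H_2$ respectively, such that $r^as^b\equiv1\pmod q$.

\begin{proposition}\label{farey}
If $a\neq\pm b$ and $1\leq H\leq q^{1/3}$, then
\[
\Psi(H,H)\ll q^\eps H^2\bigl((H^3/q)^{1/2}+H^{-1/78}\bigr).
\]
\end{proposition}

\begin{proof}
Apply Cauchy's inequality with respect to the numerator $l$ of $r$. This gives $\Psi(H,H)^2\leq HW$, where $W$ counts the solutions of
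\[
(l/l_1)^as_1^b\equiv(l/l_2)^as_2^b\equiv1
\]
with $l,l_1,l_2\leq H$ and $s_1,s_2$ of height at most $H$.

Write $s_1/s_2=u_0/v_0$ in lowest terms. We may restrict its height to $(Z/2,Z]$, where $Z\leq2H^2$ is a power of $2$. We have $l_2^au_0^b\equiv l_1^av_0^b$. By the two parts of Lemma~\ref{std}, the number of possible $(l_1,l_2,u_0,v_0)$ is
\begin{equation}\label{outer}
\ll q^\eps H\min(H,Z)+H^2Z^2/q .
\end{equation}

Fix one of them. Write $s_1=m_1/m_2$ in lowest terms, and put
\[
g_1=(m_1,u_0),\quad g_2=(m_2,v_0),\quad m_1=g_1u,\quad m_2=g_2v .
\]
There are $O(q^\eps)$ choices for $g_1,g_2$. The fraction
\[
s_2=\frac{u\,(v_0/g_2)}{v\,(u_0/g_1)}
\]
is in lowest terms. Hence
\[
u\leq U_1=\min\Bigl(\frac H{g_1},\frac{Hg_2}{v_0}\Bigr),\qquad
v\leq U_2=\min\Bigl(\frac H{g_2},\frac{Hg_1}{u_0}\Bigr),
\]
and $U_1U_2\leq H^2/\max(u_0,v_0)\leq2H^2/Z$.

The remaining variables satisfy $(u,v)=1$ and $l^a(u/v)^b\equiv\xi$, with $\xi=l_1^a(g_2/g_1)^b$. They are counted by $T^*_{a,b}(\xi;H,U_1,U_2)$. By the trivial bound and Proposition~\ref{prim}, and since $H^3\leq q$, the number of possible $(l,s_1)$ is
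\begin{equation}\label{inner}
\ll q^\eps\min\bigl(H^2/Z,\ (H^3/Z)^{19/39}\bigr).
\end{equation}
Multiply the first term of \eqref{outer} by the second bound in \eqref{inner}, and the second term by the first bound. Summing over $Z$, we get $W\ll q^\eps(H^{3-1/39}+H^6/q)$, as required.
\end{proof}

\subsection{Boxes with a short side}
We now prove Theorem~\ref{thmB}(2). If two exponents have the same absolute value, the full conjecture holds, by part (1) or by \cite[Th.~6.4]{FKMS}. So let $|a|,|b|,|c|$ be distinct. By symmetry and \eqref{notsmall} we may assume that
\[
L\leq M\leq N<q,\qquad L\leq q^{1/3-\delta},\qquad Q>q^{1/A}.
\]
We bound $T=T_{a,b,c}(1;L,M,N)$. Put $\kappa=\min(\delta/4,1/(400A))$.

After permuting the variables, \eqref{slice} and Proposition~\ref{long} give
\[
T\ll\frac Qq+Q^{1/2}\Bigl(\frac{L^3}{MN}\Bigr)^{1/6},\qquad
T\ll q^\eps\Bigl(\frac Qq+Q^{1/2}\Bigl(\frac{Q^{11}}{N^{24}}\Bigr)^{1/54}\Bigr).
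\]
We are done unless $MN\leq L^3q^\kappa$ and $N\leq Q^{23/48}$, which we now assume. In particular $LM\leq MN\leq q^{1-\kappa}$.

For a rational number $z$, let $\rho(z)$ be the number of pairs $l\leq L$, $m\leq M$ with $l^am^b=z$. We claim that
\begin{equation}\label{cube}
\sum_z\rho(z)^3\ll q^\eps LM .
\end{equation}
If $ab>0$, this follows from the divisor bound. If $ab<0$, let $a'=|a|/(a,b)$ and $b'=|b|/(a,b)$, so that $a'+b'\geq3$. Comparing valuations shows that the representations of $z$ are the pairs $(l_0j^{b'},m_0j^{a'})$, $j\geq1$, for a single pair $(l_0,m_0)$. Thus at most $LM/j^3$ numbers $z$ have $\rho(z)\geq j$, and \eqref{cube} follows.

For each $n\leq N$, let $F_n$ be the number of solutions $(l,m)$. Let $\rho_n$ be the largest value of $\rho(z)$ with $z\equiv n^{-c}$, and let $\Omega_n$ count the ordered pairs of solutions with different values of $l^am^b$. Then $F_n^2\leq\rho_nF_n+\Omega_n$, so $F_n\leq\rho_n+\Omega_n^{1/2}$. Each $z$ corresponds to $O(1)$ values of $n$. H\"older's inequality and \eqref{cube} therefore give
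\[
T\ll q^\eps N^{2/3}(LM)^{1/3}+(N\Omega)^{1/2},
\]
where $\Omega$ counts the solutions of $l_1^am_1^b\equiv l_2^am_2^b$, with $l_i\leq L$ and $m_i\leq M$, whose two sides are different rational numbers. The first term is $\ll q^\eps Q^{1/2-1/144}$. It remains to prove that $\Omega\ll LMq^{-\kappa+\eps}$.

Let $l_1/l_2$ and $m_1/m_2$ have heights in $(H_1/2,H_1]$ and $(H_2/2,H_2]$, where $H_1\leq2L$ and $H_2\leq2M$ are powers of $2$. As in \eqref{notsmall}, we have $H_1H_2>q^{1/A}$. The contribution of these solutions to $\Omega$ is
\[
\ll LM\,\frac{\Psi(H_1,H_2)}{H_1H_2}.
\]
Let $h$ and $H$ be the smaller and the larger of $H_1,H_2$. Lemma~\ref{std}(1) gives $\Psi(H_1,H_2)\ll h^2(1+H^2/q)$. So the fraction above is $\ll h/H+q^{-\kappa}$, which suffices if $H\geq hq^\kappa$. Otherwise $q^{1/(2A)}\leq H\leq2q^{1/3-3\kappa}$, and Proposition~\ref{farey} bounds the fraction by
\[
q^\kappa\frac{\Psi(H,H)}{H^2}\ll q^{\kappa+\eps}\bigl(q^{-9\kappa/2}+q^{-1/(156A)}\bigr)\ll q^{-\kappa}.
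\]
Summing over $H_1$ and $H_2$ completes the proof.\qed

\section{Analysis of the induced moment}\label{s5}

In this section we prove Theorem~\ref{thmA}.

\subsection{Approximate functional equations}
For $j\in\{0,1\}$ and $r\geq1$, let
\[
V_{j,r}(x)=\frac1{2\pi i}\int_{(2)}\Bigl(\pi^{-u/2}\,\frac{\Gamma(\frac14+\frac j2+\frac u2)}{\Gamma(\frac14+\frac j2)}\Bigr)^rx^{-u}\frac{du}u .
\]
For $x>0$ we have $V_{j,r}(x)=1+O(x^{1/6})$, and $x^iV_{j,r}^{(i)}(x)\ll_{i,B}(1+x)^{-B}$ for all $i,B\geq0$. Let $\epsilon(\psi)=q^{-1/2}\sum_x\psi(x)e_q(x)$. For a non-trivial character $\psi$ with $\psi(-1)=(-1)^j$, and for $XY=q$, we have the standard identities \cite[Th.~5.3]{IK}
\begin{align*}
L(\demi,\psi)&=\sum_l\frac{\psi(l)}{\sqrt l}V_{j,1}\Bigl(\frac lX\Bigr)+i^{-j}\epsilon(\psi)\sum_t\frac{\overline\psi(t)}{\sqrt t}V_{j,1}\Bigl(\frac tY\Bigr),\\
|L(\demi,\psi)|^2&=2\sum_{m,n}\frac{\psi(m)\overline\psi(n)}{\sqrt{mn}}V_{j,2}\Bigl(\frac{mn}q\Bigr).
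\end{align*}
We apply them to $\chi^a$ and $\chi^c$ respectively, with $X=q^{23/24}$ and $Y=q^{1/24}$.

There are $O(1)$ characters with $\chi^a=1$ or $\chi^c=1$. For these, the product of the left sides is $O(q^{3/4+\eps})$ by convexity, and the product of the right sides is trivially $O(q^{1-1/48+\eps})$. We may therefore use the identities for all $\chi$, at the cost of an error $O(q^{-1/48+\eps})$ in the moment.

We detect the parity $\chi(-1)=(-1)^e$ by $\demi(1+(-1)^e\chi(-1))$ and sum over $\chi$. This gives
\begin{equation}\label{decomp}
M_{a,c,-c}(q)=\sum_{e=0,1}\sum_\pm(\pm1)^e\bigl(S_1^{e,\pm}+i^{-j}S_2^{e,\pm}\bigr)+O(q^{-1/48+\eps}),
\end{equation}
where $j\equiv ae$ and $j'\equiv ce\pmod2$, all variables are prime to $q$, and
\begin{align*}
S_1^{e,\pm}&=\sum_{l^am^c\equiv\pm n^c}\frac{V_{j,1}(l/X)V_{j',2}(mn/q)}{\sqrt{lmn}},\\
S_2^{e,\pm}&=\frac1{\sqrt q}\sum_{t,m,n}\frac{V_{j,1}(t/Y)V_{j',2}(mn/q)}{\sqrt{tmn}}\sum_{\substack{x\in\Fqt\\x^am^c=\pm n^c}}e_q(tx).
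\end{align*}

\subsection{The sums $S_1$}
The terms with $l^am^c\neq n^c$ are counted by $N_{2a,2c,-2c}$. They are negligible unless $lmn\leq q^{2-1/24+\eps}$. By Theorem~\ref{thmB}(1) and a dyadic decomposition, they contribute
\begin{equation}\label{offd}
\ll q^\eps\bigl(q^{-1/48}+q^{-1/(156\max(a,c))}\bigr).
\end{equation}

The terms with $l^am^c=n^c$ occur only for the sign $+$. They are given by $l=r^{c_1}$ and $n=mr^{a_1}$ with $r\geq1$. Up to a negligible error they contribute
\[
\sum_{r\geq1}\frac{V_{j,1}(r^{c_1}/X)}{r^\sigma}\sum_{m\geq1}\frac1mV_{j',2}\Bigl(\frac{m^2r^{a_1}}q\Bigr).
\]
Moving the line of integration to $\Re u=-1/6$, past the double pole of $\zeta(1+2u)/u$, we find for all $x>0$ that
\[
\sum_{m\geq1}\frac{V_{j',2}(m^2x)}m=\frac12\log\frac1{\pi x}+\gamma+\frac12\frac{\Gamma'}\Gamma\Bigl(\frac14+\frac{j'}2\Bigr)+O(x^{1/6}).
\]
Since $a_1+c_1\geq3$, both $\sigma-a_1/6$ and $\sigma-c_1/6$ exceed $1$. The contribution is therefore
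\[
\zeta(\sigma)\Bigl(\frac12\log\frac q\pi+\gamma+\frac12\frac{\Gamma'}\Gamma\Bigl(\frac14+\frac{j'}2\Bigr)\Bigr)+\frac{a_1}2\zeta'(\sigma)+O(q^{-1/7}).
\]
We have $(\Gamma'/\Gamma)(\frac14+\frac{j'}2)=-\gamma-\log8-(-1)^{j'}\pi/2$. Summing over $e=0,1$ gives the main term of Theorem~\ref{thmA}.

\subsection{The sums $S_2$}
By a dyadic decomposition and partial summation,
\[
S_2^{e,\pm}\ll q^{-1}+q^\eps Y^{1/2}\max\frac{|\Sigma|}{\sqrt{qMN}},\qquad
\Sigma=\sum_{m\in I}\sum_{n\in I'}\ \sum_{x^am^c=\pm n^c}e_q(tx).
\]
The maximum is over $t\in\Fqt$, over $MN\leq q^{1+\eps}$, and over intervals $I\subset[M,2M)$ and $I'\subset[N,2N)$.

Suppose first that $\max(M,N)>q^{3/4}$. Since $a\neq\pm c$, the curves $x^az^{\pm c}=\xi$ contain no line. So the Weil--Bombieri bound \cite{Bom} shows that the sum of $e_q(tx+hz)$ over such a curve is $O(\sqrt q)$ for every $h$. Completing the longer of the two sums, we get $\Sigma\ll q^{1/2+\eps}\min(M,N)$. Thus $|\Sigma|/\sqrt{qMN}\ll q^{-1/4+\eps}$.

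Suppose now that $M,N\leq q^{3/4}$. Factor $x=yz$ with $y^am^c=\omega$ and $z^an^{-c}=\pm\omega^{-1}$, where $\omega$ runs over representatives of $\Fqt$ modulo $a$-th powers. Each $(x,m,n)$ has exactly $(a,q-1)$ such factorizations. So $\Sigma$ is a combination of $O(1)$ sums
\[
\Sigma'=\sum_{y\in\mcB}\sum_{z\in\mcB'}e_q(tyz),
\]
with $\mcB\subset\mcB_{a,c}(\omega;2M)$ and $\mcB'\subset\mcB_{a,-c}(\pm\omega^{-1};2N)$. We use a classical argument. Two applications of Cauchy's inequality, followed by the unitarity of the Fourier transform, give
\[
|\Sigma'|^4\leq|\mcB|^2|\mcB'|^2\sum_{y_1,y_2,z_1,z_2}e_q\bigl(t(y_1-y_2)(z_1-z_2)\bigr)\leq|\mcB|^2|\mcB'|^2\bigl(qE(\mcB)E(\mcB')\bigr)^{1/2}.
\]
By Corollary~\ref{energy}, $\Sigma\ll q^{1/8}(MN)^{5/6}$. Thus $|\Sigma|/\sqrt{qMN}\ll q^{-1/24+\eps}$.

In both cases $S_2^{e,\pm}\ll q^{-1/48+\eps}$. Together with \eqref{decomp} and \eqref{offd}, this proves Theorem~\ref{thmA}.\qed

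\section{Mollified moments}\label{s6}

The weights $\lambda_k$ of \eqref{moll} are supported on squarefree $k\leq y^2$ and satisfy $\lambda_k\ll k^\eps$. Moreover
\begin{equation}\label{nu}
\nu(n):=\sum_{k\mid n}\lambda_k=\Bigl(\sum_{k\mid n}\varrho_k\Bigr)^2\geq0,\qquad\nu(1)=1 .
\end{equation}
We take $\vartheta=\min(\eta_1,\eta_2)/12$, where $\eta_1$ and $\eta_2$ are the absolute constants of Lemma~\ref{dual} and Theorem~\ref{twisted}.

\subsection{Sums of trace functions}
Let $(a,b,c)$ be galant. Put $V=V_{0,3}$ and
\[
K(u)=\frac1q\sum_{x_1^ax_2^bx_3^c=u}e_q(x_1+x_2+x_3).
\]
The next lemma is a version of \cite[Th.~7.1]{FKMS} which is uniform in $Y$. We recall the argument because this uniformity is needed.

\begin{lemma}\label{dual}
There is an absolute constant $\eta_1\in(0,1/300)$ such that, for $\xi\in\Fqt$ and $1\leq Y\leq q^{1+\eta_1}$,
\[
\frac1{\sqrt q}\sum_{(lmn,q)=1}\frac{K(\xi l^am^bn^c)}{\sqrt{lmn}}V\Bigl(\frac{lmn}Y\Bigr)\ll q^{-\eta_1}.
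\]
\end{lemma}

\begin{proof}
By partial summation it suffices to bound $|\Sigma|/\sqrt{qQ}$ for $Q\leq q^{1+2\eta_1}$. Here $\Sigma$ is the sum of $K(\xi l^am^bn^c)$ over a product of intervals in which $l\sim L$, $m\sim M$ and $n\sim N$. The argument is symmetric in the three variables, so let $L\leq M\leq N$.

By \cite[Th.~3.1]{FKMS}, $-K$ is, up to $O(q^{-1/2})$, the trace function of a galant sheaf of bounded complexity. In particular $K\ll1$. Up to a term $O(Qq^{-1/2})$, the P\'olya--Vinogradov, trilinear and bilinear bounds for such trace functions (\cite[\S7.2.2, Th.~2.4, Th.~2.3]{FKMS}, the last two being proved in \cite{Bil}) give, for fixed $k\geq3$,
\begin{align*}
\Sigma&\ll q^{1/2+\eps}LM(1+N/q),\\
\Sigma&\ll q^\eps Q\Bigl(\frac{q^{1/2}}{MN}+\frac q{L^kMN}\Bigr)^{1/(2k)}&&\text{if }MN\leq4q,\\
\Sigma&\ll q^\eps Q\Bigl(\frac1M+\Bigl(\frac{q^{3/4+7/(4k)}}{MN}\Bigr)^{1/k}\Bigr)^{1/2}&&\text{if }10q^{3/(2k)}\leq N\leq q^{1/2+3/(4k)}.
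\end{align*}

If $Q\leq q^{0.99}$, the trivial bound is enough. Let $q^{0.99}<Q\leq q^{1.01}$. If $N\geq q^{0.51}$, use the first bound. If $N<q^{0.51}$ and $L\geq q^{0.02}$, then $q^{0.66}\leq MN\leq q$, and we use the second bound with $k=3$. In the remaining case $MN\geq q^{0.97}$ and $M\geq q^{0.46}$, and we use the third bound with $k=20$. In all cases $\Sigma\ll Qq^{-\eta'}$ with an absolute $\eta'>0$. It suffices to take $\eta_1\leq\eta'/3$.
\end{proof}

\subsection{The lower bound}\label{ss-lower}
Let $\psi$ be an even character with $\psi^a,\psi^b,\psi^c$ non-trivial, and let $XY=q^3$. By \cite[\S5.1]{FKMS},
\begin{multline}\label{afe3}
\prod_{h=a,b,c}L(\demi,\psi^h)=\sum_{l,m,n}\frac{\psi(l^am^bn^c)}{\sqrt{lmn}}V\Bigl(\frac{lmn}X\Bigr)\\
+\epsilon(\psi^a)\epsilon(\psi^b)\epsilon(\psi^c)\sum_{l,m,n}\frac{\overline\psi(l^am^bn^c)}{\sqrt{lmn}}V\Bigl(\frac{lmn}Y\Bigr),
\end{multline}
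and $V$ is positive \cite[Lemma~5.1]{FKMS}.

Take $\psi=\chi^d$ with $\chi$ even, and put $X_0=q^{2-\eta_1/2}$. Expand the product of the three mollifiers as a sum over $(k_1,k_2,k_3)$, and let $k=k_1k_2k_3\leq y^6\leq q^{\eta_1/2}$. In the term indexed by $(k_1,k_2,k_3)$, apply \eqref{afe3} with
\[
X=X_0/k,\qquad Y=kq^{1+\eta_1/2}\leq q^{1+\eta_1}.
\]
There are $O(1)$ characters for which \eqref{afe3} is not valid. Estimating both sides as in Section~\ref{s5}, we see that they produce an error
\[
\ll q^{-1+\eps}\bigl(y^3q^{3/4}+X_0^{1/2}+y^3q^{(1+\eta_1)/2}\bigr)\ll q^{-\eta_1/5}.
\]

The average of $\chi^d(u)$ over even $\chi$ is $1$ if $u^d=\pm1$, and $0$ otherwise. After opening the Gauss sums, the second term of \eqref{afe3} therefore gives, for each $(k_1,k_2,k_3)$, at most $2d$ sums of the form in Lemma~\ref{dual}. Their total contribution is $\ll y^{3+\eps}q^{-\eta_1}\ll q^{-\eta_1/2}$.

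In the first term we take $k_1l$, $k_2m$ and $k_3n$ as new variables. By the choice of $X$, the weight $V$ depends only on these. The total contribution is thus
\[
\sum_{(l^am^bn^c)^d\equiv\pm1}\frac{\nu(l)\nu(m)\nu(n)}{\sqrt{lmn}}V\Bigl(\frac{lmn}{X_0}\Bigr)\geq V(1/X_0)=1+O(q^{-1/6}),
\]
by \eqref{nu}. The moment is real, being invariant under $\chi\mapsto\overline\chi$. This proves the lower bound in Theorem~\ref{thmC}, with $\eta=\eta_1/5$.

\subsection{The fourth moment with sieve weights}
For $\alpha=(\alpha_1,\dots,\alpha_4)$, let
\[
Z_{h,k}(\alpha)=\sum_{hm=kn}\frac{\tau(m)\tau'(n)}{\sqrt{mn}},\qquad
\tau(m)=\sum_{uv=m}u^{-\alpha_1}v^{-\alpha_2},\quad\tau'(n)=\sum_{uv=n}u^{-\alpha_3}v^{-\alpha_4}.
\]
This series continues meromorphically to small $\alpha$ through the formula
\[
Z_{h,k}(\alpha)=\frac{\prod_{i=1,2}\prod_{j=3,4}\zeta(1+\alpha_i+\alpha_j)}{\zeta(2+\alpha_1+\dots+\alpha_4)}\prod_pg_p\bigl(v_p(h)-v_p(k)\bigr).
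\]
Here, for $j\geq0$,
\[
g_p(j)=p^{-j/2}\,\frac{\sum_{i\geq0}\tau(p^i)\tau'(p^{i+j})p^{-i}}{\sum_{i\geq0}\tau(p^i)\tau'(p^i)p^{-i}},
\]
and $g_p(-j)$ is obtained by exchanging $\tau$ and $\tau'$.

Let $\mathbf E^+$ denote the average over even non-trivial characters. We use the twisted fourth moment in the following form. It was proved by Hough \cite[Th.~4]{Hough} for squarefree twists. It was extended to cubefree twists by Zacharias \cite{Z1} and to general twists by D.~Liu (see \cite[\S1]{GZ}). Gao, Wu and Zhao \cite{GWZ} treat general moduli.

\begin{theorem}\label{twisted}
There is an absolute constant $\eta_2>0$ with the following property. If $x_h\ll h^\eps$ is supported on $h\leq q^{\eta_2}$ and $|\alpha_j|\leq\eta_2/\log q$, then
\begin{multline*}
\mathbf E^+\Bigl|\sum_h\frac{x_h\chi(h)}{\sqrt h}\Bigr|^2\prod_{i=1,2}L(\demi+\alpha_i,\chi)\prod_{j=3,4}L(\demi+\alpha_j,\overline\chi)\\
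=\sum_\beta X_\beta\sum_{h,k}\frac{x_h\overline{x_k}}{\sqrt{hk}}Z_{h,k}(\beta)+O(q^{-\eta_2}).
\end{multline*}
The sum is over the six tuples $\beta$ obtained from $\alpha$ by exchanging a subset of $\{\alpha_1,\alpha_2\}$ with a subset of $\{\alpha_3,\alpha_4\}$ of the same size and changing the signs of the exchanged entries. The factor $X_\beta$ is the product, over the exchanged entries $u$, of $(q/\pi)^{-u}\Gamma(\frac14-\frac u2)/\Gamma(\frac14+\frac u2)$.
\end{theorem}

\begin{proposition}\label{fourth}
We have $\mathbf E^+|L(\demi,\chi)\mcM(\chi)|^4\ll1$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{twisted} with $x=\lambda*\lambda$. The left side is entire in $\alpha$. By Cauchy's formula it suffices to bound it when $|\alpha_j|=3^jc'/\log q$, for a small constant $c'>0$. There we have $X_\beta\ll1$ and $Z_{1,1}(\beta)\ll(\log q)^4$. So it is enough to prove that
\begin{equation}\label{goal4}
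\sum_{h,k}\frac{x_hx_k}{\sqrt{hk}}\prod_pg_p\bigl(v_p(h)-v_p(k)\bigr)\ll(\log y)^{-4},
\end{equation}
where $g_p$, $\tau$ and $\tau'$ are formed with $\beta$.

We use the Fourier expansion of the sieve weights, as in \cite[App.~D]{GT}. Write $e^u\phi(u)=\int f(t)e^{-itu}\,dt$, with $f$ rapidly decreasing. With $z=(1+it)/\log y$ and $z'=(1+it')/\log y$, we then have
\[
\lambda_k=\mu(k)\iint f(t)f(t')\prod_{p\mid k}w(p)\,dt\,dt',\qquad w(p)=1-(1-p^{-z})(1-p^{-z'}).
\]
Insert this for each of the four factors $\lambda$, and call the resulting functions $w_1,\dots,w_4$. The left side of \eqref{goal4} becomes the integral, against eight factors $f$, of an absolutely convergent product $\prod_pE_p$. With $W=w_1+w_2$ and $W'=w_3+w_4$, the local factor is
\[
E_p=1+\frac{W(p)W'(p)-W(p)\tau'(p)-W'(p)\tau(p)}p+O(p^{-3/2}).
\]

Let $U\geq2$ bound the eight variables of integration in absolute value. For $p\leq y$, each of $W(p)$, $W'(p)$, $\tau(p)$, $\tau'(p)$ equals $2+O(\min(1,U\log p/\log y))$. Hence
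\[
E_p=1-\frac4p+O\Bigl(\frac1p\min\Bigl(1,\frac{U\log p}{\log y}\Bigr)+p^{-3/2}\Bigr).
\]
For $p>y$ we have $W(p),W'(p)\ll p^{-1/\log y}$ and $\tau(p),\tau'(p)\ll p^{1/(2\log y)}$. Hence $E_p=1+O(p^{-1-1/(2\log y)})$. By Mertens' estimates, $\prod_pE_p\ll U^{O(1)}(\log y)^{-4}$. Integrating gives \eqref{goal4}.
\end{proof}

\section{Completion of the proofs}\label{s7}

\subsection{Proof of Theorem \ref{thmC}}
The lower bound was proved in \S\ref{ss-lower}. For $h\neq0$, the map $\chi\mapsto\chi^h$ sends even characters to even characters and has fibres of size at most $|h|$. For the trivial character $\chi_0$ we have $L(\demi,\chi_0)\mcM(\chi_0)\ll y^{1+\eps}$. Proposition~\ref{fourth} therefore gives
\begin{equation}\label{fourthh}
\frac2{q-1}\sum_{\chi(-1)=1}|L(\demi,\chi^h)\mcM(\chi^h)|^4\ll_h1 .
\end{equation}
The upper bound follows from H\"older's inequality.\qed

\subsection{Proof of Corollary \ref{corD}}
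Since $L(\demi,\chi^{-h})=\overline{L(\demi,\chi^h)}$, only the set $\{|a|,|b|,|c|\}$ matters. Enlarging it if necessary, we may assume that $a,b,c$ are distinct and positive. Dividing them by their gcd gives a coprime triple with sum at least $6$, which is galant.

Let $\Xi$ be the set of even characters for which the three values are non-zero. The sum in Theorem~\ref{thmC} is supported on $\Xi$. By H\"older's inequality and \eqref{fourthh}, for large $q$,
\[
\frac12\leq\Bigl(\frac{2|\Xi|}{q-1}\Bigr)^{1/4}\prod_{h=a,b,c}\Bigl(\frac2{q-1}\sum_{\chi(-1)=1}|L(\demi,\chi^h)\mcM(\chi^h)|^4\Bigr)^{1/4}\ll\Bigl(\frac{|\Xi|}q\Bigr)^{1/4}.
\]
Hence $|\Xi|\gg q$.\qed

\end{document}
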